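# The Floor of the Variety in Factor Models of Financial Markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** The variety of a portfolio is the standard deviation of the returns of its stocks on a given day. We determine which variety processes can be generated by a linear model with $K$ factors and a prescribed covariance matrix. The factors may be hidden and may have any dynamics, and the noise may have infinite kurtosis. The answer depends on a floor $F_K$, the variance per stock left after removing the $K$ leading modes of the relative returns. The smallest mean absolute error with which such a model can follow a squared variety $Y(t)$ is $2\,\mathrm E(F_K-Y)_+$, up to an explicit finite-size term. For Gaussian noise we obtain it exactly at every portfolio size. In large portfolios, long memory alone is therefore no obstacle even for one factor, whereas a lognormal variety requires almost as many factors as stocks. We also derive an optimal bound on the probability of falling below the floor, valid for Student noise, and a bound that involves only sample eigenvalues. Finally, we find the least variable common residual volatility able to reproduce a given variety.

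## I. INTRODUCTION

A financial market can be described by following each stock in time or by observing all stocks on the same day. Lillo and Mantegna [1] took the second point of view and called *variety* the width of the daily ensemble of returns. For the New York Stock Exchange they found that the variety has long memory and a roughly lognormal central part. They derived a sum rule for its mean square, and they showed with surrogate data that a fitted single-index model does not reproduce its fluctuations. They proposed the variety as a benchmark for richer models and asked how it is related to the correlations between pairs of stocks.

Later work gave the mean and variance of the squared variety in the single-index model [2]. That variance diverges for Student noise with three degrees of freedom, a case which was studied by simulation. The variety was also linked to the volatility of the residuals [3–5]. Current models give these volatilities a common component [6–8], and empirical checks indicate that it is not due to missing return factors [8,9]. In statistics, Liu, Wang and Lopes [10] recently used the fluctuations of the norm of a random vector to test linear models with independent components. Their theory assumes independent observations, more than eight moments and a bounded spectrum, and it has no factors of unrestricted law.

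These studies compute or test consequences of a model. Here we consider the inverse problem: given all the pair covariances, which variety processes can be produced by *some* model with $K$ factors? To our knowledge this has not been answered before. We obtain a necessary and sufficient condition, and the error of the best model when the condition fails. The failure of one fitted model in Ref. [1] is thereby replaced by a criterion for every number of factors, every set of loadings and every factor dynamics. The criterion involves only the quiet days of the market. The study is theoretical and uses no new data or simulations.

Section II defines the models, and Sec. III gives two preliminary estimates. Section IV solves the inverse problem. Section V bounds the probability of days of low variety. Section VI treats models with a common volatility, and Sec. VII contains our conclusions.

## II. MODELS AND VARIABLES

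Let $R(t)$ be the vector of the returns of $N$ stocks on day $t$, and let $\mu(t)$ be their average. Let $P$ be the orthogonal projector on the vectors perpendicular to $\mathbf 1=(1,\dots,1)^\top$. The squared variety is

$$\sigma^2(t)=\frac1N\sum_{i=1}^N\big(R_i(t)-\mu(t)\big)^2=\frac1N|PR(t)|^2. \tag{1}$$

We denote by $C$ the covariance matrix of $R(t)$. The relative returns $PR(t)$ have covariance $PCP$, with eigenvalues $\lambda_1\ge\lambda_2\ge\dots$. Lists of eigenvalues are always continued by zeros. We define the *floor*

$$F_K=\frac1N\sum_{k>K}\lambda_k . \tag{2}$$

For centered returns, $\mathrm E\sigma^2=F_0=N^{-1}\sum_iC_{ii}-N^{-2}\sum_{ij}C_{ij}$, which is the population form of the sum rule of Ref. [1]. We assume $K\ge1$ and $F_K>0$, so that $F_0>F_K$. We write $x_+=\max(x,0)$, and $\|\cdot\|$ is the operator norm.

A *$K$-factor model with covariance $C$* is a process

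$$R(t)=\alpha+Bf(t)+Az(t) \tag{3}$$

whose covariance on each day is $C$. The vector $\alpha$, the $N\times K$ matrix $B$ and the $N\times n$ matrix $A$ are constant, and $n$ is arbitrary. On each day the noise variables $z_1(t),\dots,z_n(t)$ are independent and satisfy

$$\mathrm Ez_j=0,\qquad \mathrm Ez_j^2=1,\qquad \mathrm E|z_j|^p\le a \tag{4}$$

for fixed $p\in(2,3]$ and $a\ge1$. The model is *centered* if $\mathrm ER(t)=0$.

The factors $f(t)$ need only be square integrable. They may depend on each other and on the noise, and nothing is assumed about dependence between days. The single-index model has $K=1$ and diagonal $A$. A general $A$ allows correlated residuals, as in approximate factor models [11]. Loadings that change in time are covered if they stay in a fixed subspace, whose dimension is then $K$.

## III. RESIDUAL VARIETY

We first remove the factors by the usual argument of principal component analysis. Let $Q$ project on the vectors perpendicular to $\mathbf 1$ and to the columns of $B$. Then $QR=Q\alpha+QAz$, so $QCQ=QAA^\top Q$. Call $\nu_1\ge\nu_2\ge\dots$ the eigenvalues of this matrix. The range of $Q$ has codimension at most $K$ in the range of $P$, and Cauchy's interlacing theorem gives

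$$\nu_k\ge\lambda_{K+k}. \tag{5}$$

Choose any numbers $0\le\nu_k'\le\nu_k$. Let $\Gamma$ multiply the $k$th eigenvector of $QCQ$ by $\sqrt{\nu_k'/\nu_k}$, or by zero if $\nu_k=0$. Put $H=\Gamma QA$ and $b=\Gamma Q\alpha$. Since $\|\Gamma\|\le1$ and $Q=QP$, on every day

$$N\sigma^2(t)\ge|Hz(t)+b|^2, \tag{6}$$

and $H^\top H$ has eigenvalues $\nu'_k$. In a centered model $b=0$. By Eq. (5) we may always take $\nu_k'=\lambda_{K+k}$.

We also need a law of large numbers that does not use fourth moments. Set $\gamma=1-2/p$ and $c_0=\sqrt2+(4a)^{2/p}$. For every positive semidefinite matrix $M$,

$$\mathrm E\,|z^\top Mz-\operatorname{tr}M|\le c_0\,\|M\|^{\gamma}(\operatorname{tr}M)^{1-\gamma}. \tag{7}$$

To prove this, let $q=p/2$. The von Bahr–Esseen inequality [12] states that $\mathrm E|\sum X_j|^q\le2\sum\mathrm E|X_j|^q$ for independent centered $X_j$ and $1\le q\le2$. Since $\mathrm E|z_j^2-1|^q\le a+1\le2a$, it gives

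$$\mathrm E\Big|\sum_jM_{jj}(z_j^2-1)\Big|^q\le4a\,\|M\|^{q-1}\operatorname{tr}M .$$

The off-diagonal part of $z^\top Mz$ has second moment at most $2\operatorname{tr}M^2$, and

$$(\operatorname{tr}M^2)^{1/2}\le(\operatorname{tr}M^q)^{1/q}\le(\|M\|^{q-1}\operatorname{tr}M)^{1/q}.$$

Adding the resulting bounds on the mean absolute values of the two parts gives Eq. (7).

## IV. ATTAINABLE VARIETY PROCESSES

### A. Error of the best model

Let $Y(t)\ge0$ be any stationary process with $\mathrm EY=F_0$. It represents the squared variety that we wish to reproduce. Fix a noise law obeying Eq. (4) and define

$$\Delta_K=\inf\ \mathrm E\,|\sigma^2(t)-Y(t)|. \tag{8}$$

The infimum runs over all centered $K$-factor models with covariance $C$ and this noise law, defined jointly with $Y$. A model is thus allowed to use the whole history of $Y$. Our main result is that, for every $N$, $K$, $C$ and $Y$,

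$$\boxed{\ \big|\Delta_K-2\,\mathrm E(F_K-Y)_+\big|\le\eta_K\ },\qquad \eta_K=c_0\Big(\frac{\lambda_{K+1}}N\Big)^{\gamma}F_K^{1-\gamma}. \tag{9}$$

The upper bound is achieved by a stationary model whose factors are independent of the noise and whose returns are uncorrelated in time.

We start with the lower bound. In any admissible model take $\nu'_k=\lambda_{K+k}$ in Eq. (6), and put $W'=|Hz|^2/N$. Then $\sigma^2\ge W'$ and $\mathrm EW'=F_K$, and Eq. (7) gives $\mathrm E|W'-F_K|\le\eta_K$. A centered variable $X$ satisfies $\mathrm E|X|=2\,\mathrm EX_+$. Using this for $\sigma^2-Y$ and for $F_K-W'$, we obtain

$$\mathrm E|\sigma^2-Y|\ge2\,\mathrm E(W'-Y)_+\ge2\,\mathrm E(F_K-Y)_+-\eta_K . \tag{10}$$

For the upper bound we need a model whose covariance is exactly $C$. Let $u_1,\dots,u_r$ be orthonormal eigenvectors of $PCP$ for its positive eigenvalues. Set $v_k=Cu_k/\sqrt{\lambda_k}$, so that $Pv_k=\sqrt{\lambda_k}\,u_k$.

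The vectors $C^{1/2}u_k/\sqrt{\lambda_k}$ are orthonormal. Hence $C_0=C-\sum_{k=1}^r v_kv_k^\top$ is positive semidefinite. It also satisfies $PC_0P=0$, so $C_0=v_0v_0^\top$ with $v_0$ a multiple of $\mathbf 1$. For any centered, uncorrelated variables $\xi_0,\dots,\xi_r$ of unit variance, it follows that

$$R=\sum_{k=0}^rv_k\xi_k\quad\text{has covariance }C,\qquad \sigma^2=\frac1N\sum_{k=1}^r\lambda_k\xi_k^2 . \tag{11}$$

For $k=0$ and $k>K$ we let $\xi_k=z_k$ be noise variables. For $1\le k\le K$ we use the factors $\xi_k(t)=\epsilon_k(t)\sqrt{G(t)/\mathrm EG}$. Here $G\ge0$ has a finite positive mean, and the $\epsilon_k(t)$ are fair random signs independent of everything else. Then

$$\sigma^2=W+(F_0-F_K)\frac{G}{\mathrm EG},\qquad W=\frac1N\sum_{k>K}\lambda_kz_k^2 . \tag{12}$$

Take the noise independent in time and independent of $Y$, and choose $G=(Y-F_K)_+$. Its mean is $\mathrm EG=F_0-F_K+\mathrm E(F_K-Y)_+$, and

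$$\sigma^2-Y=(W-F_K)+(F_K-Y)_+-\mathrm E(F_K-Y)_+\,\frac G{\mathrm EG}. \tag{13}$$

The first term has mean absolute value at most $\eta_K$ by Eq. (7). Each of the other two has mean absolute value $\mathrm E(F_K-Y)_+$. This proves Eq. (9).

### B. Gaussian noise

For Gaussian noise the infimum is attained and can be computed without an error term:

$$\Delta_K=2\int_0^\infty\big[\Pr(Y\le y)-\Pr(W\le y)\big]_+\,dy, \tag{14}$$

where $W$ is the weighted chi-square variable of Eq. (12).

By rotation invariance, $W'$ has the law of $W$ in every model. Moreover

$$\mathrm E(W'-Y)_+=\int_0^\infty\Pr(Y\le y<W')\,dy ,$$

and the integrand is at least the one in Eq. (14). The first inequality of Eq. (10) then gives the lower bound.

The two integrands coincide when the two variables are nondecreasing functions of one uniform variable. Couple $W(t)$ to $Y(t)$ in this way, and draw $z(t)$ from its conditional law given $W(t)$. Use $G=(Y-W)_+$ in Eq. (12). The random signs keep the factors uncorrelated with the noise. Equation (13) now holds with $W$ in place of $F_K$, so the error is at most $2\,\mathrm E(W-Y)_+$. This proves Eq. (14).

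In particular, $Y(t)$ is exactly the squared variety of a centered $K$-factor model with Gaussian noise and covariance $C$ if and only if $\Pr(Y\le y)\le\Pr(W\le y)$ for all $y$.

### C. Large portfolios

Fix $Y$ and consider a sequence of portfolios with $N\to\infty$, $F_0=\mathrm EY$ and $F_K\to F$, where $K$ may depend on $N$. Assume $\lambda_{K+1}/N\to0$, which means that there are enough factors for the modes that affect the whole market. This holds automatically if $K\to\infty$, because $\lambda_{K+1}/N\le F_0/(K+1)$. Equation (9) gives $\Delta_K\to2\,\mathrm E(F-Y)_+$, and therefore

$$\Delta_K\to0\quad\Longleftrightarrow\quad Y\ge F\ \text{ almost surely}. \tag{15}$$

The condition does not involve time correlations. When it holds, the model of Sec. IV A satisfies $\mathrm E(\sigma-\sqrt Y)^2\le\mathrm E|\sigma^2-Y|\to0$. For nonconstant $Y$, the autocorrelation of its variety then converges to that of $\sqrt Y$, uniformly in the lag. This includes a slow power-law decay such as the one measured in Ref. [1].

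A lognormal variety violates the condition whenever $F>0$. If $\ln\sqrt Y$ is Gaussian with standard deviation $\omega>0$, a Gaussian integration gives

$$\Delta_K\to2\big[F\,\Phi(x_0+\omega)-F_0\,\Phi(x_0-\omega)\big]>0,\qquad x_0=\frac{\ln(F/F_0)}{2\omega}, \tag{16}$$

where $\Phi$ is the normal distribution function. For the illustrative values $\omega=0.25$ and $F=0.8F_0$, the best model has error $0.19F_0$. A constant variety has error $0.39F_0$.

Suppose also that the eigenvalues of $C$ stay above some $\lambda_{\min}>0$. Then $F_K\ge\lambda_{\min}(N-1-K)/N$, and a lognormal variety can be reproduced only if $K/N\to1$. No condition on $\lambda_{K+1}$ is needed for this conclusion. Indeed $\Delta_K$ is nonincreasing in $K$, so we may replace $K$ by $\max(K,\lceil\sqrt N\rceil)$.

### D. Independent residuals

The construction in Eq. (11) uses correlated residuals. They are unnecessary when $C$ has the classical form $BB^\top+A^2$, with $A$ diagonal, $\|A\|^2\le d$ for a fixed $d$, $PB\neq0$ and $K/N\to0$.

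Put $F'=\operatorname{tr}(PA^2P)/N$. The matrix $PCP$ is a positive perturbation of $PA^2P$ of rank at most $K$, so Weyl's inequalities give $0\le F'-F_K\le Kd/N$. Rotate the factors so that the columns of $PB$ are orthogonal. Take $f_k=\epsilon_k\sqrt{G/\mathrm EG}$ with $G=(Y-F')_+$, independent of the noise. Then

$$\sigma^2=\frac{|PAz|^2}N+(F_0-F')\frac G{\mathrm EG}+\frac2Nf^\top B^\top PAz .$$

The last term has second moment at most $4dF_0/N$. By Eq. (7), the first differs from $F'$ by $O(N^{-\gamma})$ in mean absolute value. As in Eq. (13), the error is at most $2\,\mathrm E(F_K-Y)_++o(1)$.

Thus the criterion (15) also holds within the classical multi-index models. Even a single index with unequal betas can generate any variety process that respects the sum rule and stays above the floor. No choice of the index can generate one that goes below it.

## V. DAYS OF LOW VARIETY

In a finite portfolio the variety can cross the floor, and we now bound the probability of this event. The models in this section need not be centered.

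Let $h_j$ be the columns of $H$, let $\chi_j$ be the characteristic function of $z_j$, and let $g$ be a standard Gaussian vector. For $\theta\geq 0$, the identity $e^{-\theta|x|^2}=\mathrm E\,e^{i\sqrt{2\theta}\,g\cdot x}$ gives

$$\mathrm E\,e^{-\theta|Hz+b|^2}\le\mathrm E\prod_j\big|\chi_j(\sqrt{2\theta}\,h_j\cdot g)\big| . \tag{17}$$

Equality holds if $b=0$ and all the $\chi_j$ are nonnegative.

### A. Conditionally Gaussian noise

Suppose each $z_j$ has the law of $\zeta=\sqrt w\,g_0$, where $g_0$ is standard Gaussian and $w>0$ is independent of it, with $\mathrm Ew=1$. This covers Student and Laplace noise, and stochastic volatility specific to each noise variable. No moment above the second is needed here. Put $\varphi(s)=\mathrm Ee^{-s\zeta^2}=\mathrm E(1+2sw)^{-1/2}$.

For every $N$, $K$, $C$ and $\theta\ge0$, the supremum over all $K$-factor models with covariance $C$ is

$$\sup\ \mathrm E\,e^{-\theta N\sigma^2}=\prod_{k>K}\varphi(\theta\lambda_k). \tag{18}$$

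Moreover, every such model satisfies, for $0<x<1$,

$$\Pr(\sigma^2\le xF_K)\le e^{-N_KI(x)},\qquad N_K=\frac{\big(\sum_{k>K}\lambda_k\big)^2}{\sum_{k>K}\lambda_k^2}, \tag{19}$$

where $I(x)=\sup_{s\ge0}[-sx-\ln\varphi(s)]>0$ is the Cramér function of $\zeta^2$.

The central step is the following inequality. If $M=H^\top H$ has eigenvalues $\ell_1,\dots,\ell_n$, then

$$\mathrm E\,e^{-\theta|Hz+b|^2}\le\prod_{k=1}^n\varphi(\theta\ell_k). \tag{20}$$

In words, the diagonal form is extremal among all quadratic forms with a given spectrum. Related comparisons for a single weighted sum, also obtained by conditioning on the variances, are given in Ref. [13]. We have not met the version for an arbitrary spectrum.

The $\chi_j$ are positive, so by Eq. (17) it suffices to prove Eq. (20) for $b=0$. Given $\Omega=\operatorname{diag}(w_1,\dots,w_n)$, the expectation is $\det(\mathrm{Id}+2\theta\Omega M)^{-1/2}$. Write $M=O\operatorname{diag}(\ell_k)O^\top$ with $O$ orthogonal. The Golden–Thompson inequality [14] states that $\operatorname{tr}e^{X+X'}\le\operatorname{tr}(e^Xe^{X'})$ for symmetric matrices. For $\tau>0$ it gives

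$$\operatorname{tr}e^{-\tau(\Omega^{-1}+2\theta M)}\le\sum_{j,k}O_{jk}^2\,e^{-\tau(1/w_j+2\theta\ell_k)} .$$

We insert this in $\ln\det X=\int_0^\infty(ne^{-\tau}-\operatorname{tr}e^{-\tau X})\,d\tau/\tau$ with $X=\Omega^{-1}+2\theta M$, and then add $\ln\det\Omega$. Every row and column of $(O_{jk}^2)$ sums to one, so

$$\ln\det(\mathrm{Id}+2\theta\Omega M)\ge\sum_{j,k}O_{jk}^2\ln(1+2\theta\ell_kw_j). \tag{21}$$

The independence of the $w_j$ and Hölder's inequality now yield

$$\mathrm E\det(\mathrm{Id}+2\theta\Omega M)^{-1/2}\le\prod_j\mathrm E\prod_k(1+2\theta\ell_kw_j)^{-O_{jk}^2/2}\le\prod_{j,k}\varphi(\theta\ell_k)^{O_{jk}^2},$$

which is Eq. (20).

Equations (6) and (20), with $\nu'_k=\lambda_{K+k}$, give the upper bound in Eq. (18). For the reverse inequality, take $G$ in Eq. (12) to be the indicator of an event of probability $\varepsilon$, independent of the noise. Outside this event $\sigma^2=W$, and we let $\varepsilon\to0$.

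To derive Eq. (19), put $\psi=-\ln\varphi$. The density of $\zeta^2$ is a mixture of functions $y^{-1/2}e^{-y/2w}$ and is therefore completely monotone. By the Goldie–Steutel theorem [15], a law with such a density is infinitely divisible. Hence $\psi(s)=\beta s+\int(1-e^{-sy})\,\Pi(dy)$ with $\beta\ge0$ and a positive measure $\Pi$. Since $(1-e^{-sy})/s=\int_0^ye^{-sy'}dy'$, the function $\psi(s)/s$ is convex.

Jensen's inequality with weights proportional to $\lambda_k$ then gives

$$\sum_{k>K}\psi(\theta\lambda_k)\ge N_K\,\psi(s),\qquad s=\theta\,\frac{\sum_{k>K}\lambda_k^2}{\sum_{k>K}\lambda_k}.$$

Because $\theta NF_K=sN_K$, Markov's inequality bounds the probability in Eq. (19) by $e^{-N_K[\psi(s)-sx]}$. Optimizing over $s$ completes the proof. The rate is positive because $\psi'(0)=1$.

This rate cannot be improved. Suppose the nonzero eigenvalues beyond the $K$th are equal, and take $\varepsilon=1/2$ above. With probability one half, $\sigma^2/F_K$ is then the mean of $N_K$ independent copies of $\zeta^2$. Cramér's theorem shows that the probability in Eq. (19) is $e^{-N_KI(x)+o(N_K)}$.

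As an example, consider Student noise with three degrees of freedom, for which the variance of $\sigma^2$ diverges [2]. Its characteristic function at unit variance is $(1+|u|)e^{-|u|}$. Equation (17) gives $\varphi(1/2)=\sqrt{2/\pi}$, so $I(x)\ge[\ln(\pi/2)-x]/2$. If $N_K=400$, a day with $\sigma^2\le F_K/3$ has probability below $10^{-10}$, whatever the factors do.

### B. General noise

An exponential bound also holds under Eq. (4) alone, which permits skewed, discrete and unequally distributed noise. For $0<\delta<1$ let $c_1=(\delta/2)[\delta/(12a)]^{2/(p-2)}$. For every integer $1\le m\le N$,

$$\Pr\big(\sigma^2<(1-\delta)F_{K+m}\big)\le e^{-c_1m}. \tag{22}$$

We first show that if $\|H\|\le1$ and $L=\operatorname{tr}H^\top H$, then

$$\Pr\big(|Hz+b|^2\le(1-\delta)L\big)\le e^{-c_1L}. \tag{23}$$

Estimates of this kind are known for distances to subspaces [16] and for small balls [17]. We follow the Fourier method of Ball [18], as does Ref. [17], while keeping the threshold close to the mean.

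Taylor's formula gives $|\chi_j(u)|\le\exp(-u^2/2+a|u|^p)$ for $|u|\le1$, and this bound is trivial for $|u|>1$. Put $\Lambda(y)=(y^2/2-a|y|^p)_+$. Since also $|\chi_j|\le1$, we have $|\chi_j(\sqrt\kappa\,y)|\le e^{-\kappa\Lambda(y)}$ for $0<\kappa\le1$.

The Gaussian form of the Brascamp–Lieb inequality [18] is as follows. If unit vectors $e_j$ and weights $\kappa_j>0$ satisfy $\sum\kappa_je_je_j^\top\le\mathrm{Id}$, then

$$\mathrm E\prod_j\phi_j(e_j\cdot g)^{\kappa_j}\le\prod_j[\mathrm E\phi_j(g_0)]^{\kappa_j}$$

for nonnegative functions $\phi_j$. It is usually stated for a sum equal to $\mathrm{Id}$, and one reduces to that case by adding terms with $\phi_j=1$.

We apply it in Eq. (17) to the nonzero columns, with $\kappa_j=|h_j|^2$ and $e_j=h_j/|h_j|$. The result is

$$\mathrm E\,e^{-\theta|Hz+b|^2}\le\big[\mathrm E\,e^{-\Lambda(\sqrt{2\theta}\,g_0)}\big]^{L}.$$

The function $\Lambda$ vanishes for $|y|\ge1$, so

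$$e^{-\Lambda(y)}\le1-\Lambda(y)+\tfrac12\Lambda(y)^2\le1-\tfrac12y^2+\tfrac98a|y|^p.$$

Also $\mathrm E|\sqrt2g_0|^p\le8/\sqrt\pi$. The bracket is therefore at most $\exp(-\theta+6a\theta^{p/2})$. Markov's inequality with $\theta=[\delta/(12a)]^{2/(p-2)}$ proves Eq. (23).

Now choose $\nu_k'=\min(\nu_k,\nu_m)$ in Eq. (6). The trace $L=\sum\nu_k'$ satisfies $L\ge m\nu_m$, and also $L\ge NF_{K+m}$ by Eq. (5). Applying Eq. (23) to $H/\sqrt{\nu_m}$ and $b/\sqrt{\nu_m}$ gives Eq. (22). If $\nu_m=0$, then $F_{K+m}=0$ and there is nothing to prove.

### C. Sample eigenvalues

The matrix $C$ is not observed. Let $\hat C$ be the sample covariance matrix of $T$ days, normalized by $T$, and define $\hat F_k$ from it as in Eq. (2). Then

$$\Pr\Big(\min_{t\le T}\sigma^2(t)<\frac{1-\delta}{1+\delta}\,\hat F_{K+m}\Big)\le Te^{-c_1m}+\frac{c_0}{\delta\,m^{\gamma}} . \tag{24}$$

This requires no relation between $N$ and $T$, no condition on the spectrum and no decay of correlations in time.

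For the proof keep the last choice of $H$ and $L$. Let $Q'$ project on the vectors perpendicular to $\mathbf 1$, to the columns of $B$ and to the first $m$ eigenvectors of $QCQ$. Then

$$N\hat F_{K+m}\le\operatorname{tr}(Q'\hat CQ')\le\frac1T\sum_t|Q'Az(t)|^2\le\frac1T\sum_t|Hz(t)|^2 .$$

The first step is interlacing. The second holds because a sample variance does not exceed the mean square about the constant $Q'\alpha$. The third holds because $\Gamma$ does not shrink the remaining modes.

If $\nu_m=0$ the right side vanishes and Eq. (24) is trivial. Otherwise, Eq. (7) and the triangle inequality show that it differs from $L$ by at most $c_0Lm^{-\gamma}$ in mean absolute value. It thus exceeds $(1+\delta)L$ with probability at most $c_0/(\delta m^\gamma)$. On the other hand, $N\sigma^2(t)\ge(1-\delta)L$ on all $T$ days except with probability $Te^{-c_1m}$. Together these facts prove Eq. (24).

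The right side of Eq. (24) tends to zero when $m\to\infty$ and $m\gg\ln T$. In this regime the quietest day of the sample gives a lower confidence bound on the number of factors, without fitting any model.

## VI. COMMON VOLATILITY

Models with a common residual volatility [6–8] escape the floor by letting the size of the residuals change from day to day. We now ask how large this change must be.

Replace $A$ in Eq. (3) by a square integrable random matrix $A(t)$, independent of $z(t)$. Any number of volatility modes is allowed, as in the nested factor model [7]. The model is again centered, with covariance $C$. Define

$$V(t)=\frac1N\operatorname{tr}\big(QA(t)A(t)^\top Q\big),\qquad U=\frac V{\mathrm EV},\qquad \eta=c_0\,\mathrm E\Big[\Big(\frac{\|QA(t)\|^2}N\Big)^{\gamma}V^{1-\gamma}\Big].$$

Thus $U$ is the common residual variance, normalized to unit mean. The term $\eta$ is small when no single direction dominates the residuals.

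For a target $Y$ as in Sec. IV, let $y_*$ be the unique solution of $\mathrm E\min(Y,y_*)=F_K$, and set $U_*=\min(Y,y_*)/F_K$. Every model of this kind satisfies, for all $x\ge0$,

$$\mathrm E(x-U)_+\ge\mathrm E(x-U_*)_+-\frac{\eta+\mathrm E|\sigma^2-Y|}{2F_K}. \tag{25}$$

Conversely, there is a model with $U=U_*$, $\eta=\eta_K$ and $\mathrm E|\sigma^2-Y|\le\eta_K$.

To prove Eq. (25), note that $\mathrm EV=\operatorname{tr}(QCQ)/N\ge F_K$ by interlacing, so $F_KU\le V$. The variable $W'=|QA(t)z(t)|^2/N$ satisfies $W'\le\sigma^2$ and $\mathrm EW'=\mathrm EV$. Equation (7), applied conditionally on $A(t)$, gives $\mathrm E|W'-V|\le\eta$. Therefore

$$\mathrm E(V-Y)_+\le\mathrm E(V-W')_++\mathrm E(\sigma^2-Y)_+\le\tfrac12\big(\eta+\mathrm E|\sigma^2-Y|\big).$$

If $xF_K\le y_*$, we have

$$F_K(x-U)_+\ge(xF_K-Y)_+-(V-Y)_+=F_K(x-U_*)_+-(V-Y)_+ ,$$

and taking expectations gives Eq. (25). If $xF_K>y_*$, then $U_*\le x$, and $\mathrm E(x-U)_+\ge x-1=\mathrm E(x-U_*)_+$.

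For the converse, use the construction of Sec. IV A with $G=(Y-y_*)_+$, and replace $z_k$ by $\sqrt{U_*}\,z_k$ for $k>K$. The covariance is still $C$, and $V=F_KU_*$. Since $\mathrm EG=F_0-F_K$, we find $\sigma^2-Y=U_*(W-F_K)$. Its mean absolute value is at most $\eta_K$, because $W$ is independent of $U_*$.

Both $U$ and $U_*$ have mean one. When the error term vanishes, Eq. (25) therefore says that $U$ dominates $U_*$ in the convex order. The least variable common volatility follows the variety on quiet days and is constant on the others, where the factors supply the excess.

Setting $x=1$ and using $y_*\ge F_K$, we obtain

$$\mathrm E|\sigma^2-Y|+F_K\,\mathrm E|U-1|\ \ge\ 2\,\mathrm E(F_K-Y)_+-\eta . \tag{26}$$

In summary, the error found in Eq. (9) must appear either as a misfit of the variety or as a fluctuation of the common volatility. References [8,9] check empirically that missing factors do not explain the common volatility. Equation (26) gives the amount that no set of $K$ factors can explain.

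## VII. CONCLUSIONS

Within linear factor models of large portfolios, the pair covariances impose two constraints on the variety. The trace of the relative covariance matrix fixes its mean square, as found in Ref. [1], and the tail of the spectrum fixes a floor. We have shown that there is no further constraint. Every process that respects both can be reproduced, and for any other process with the right mean the best error is twice the mean shortfall below the floor.

This makes precise the use of the variety as a benchmark. Bursts and slow decay of correlations above the floor can always be attributed to suitable hidden factors. Frequent days below the floor cannot, even when the noise has infinite kurtosis. They call for more factors or for a common volatility, and Eqs. (9) and (25) give the amount of each that is needed.

Three limits should be kept in mind. Our optimal models match the covariance matrix and the variety, but they are not required to follow an observed index or to reproduce the shape of the ensemble distribution. The constants in Eqs. (9), (22) and (24) are not optimized, so Eqs. (14) and (19) are the ones suited to portfolios of realistic size. Finally, the conclusion $K/N\to1$ concerns an exactly lognormal variety, while the fits in Ref. [1] concern the central part of the distribution. For a real market the required $K$ depends on the measured lower tail of the variety, and its determination is left to empirical work.
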